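\documentclass[11pt,a4paper]{article}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\intO}[1]{\int_{\T^d} #1 \dx}
\newcommand{\hp}{\widehat p}
\newcommand{\hW}{\widehat W}
\newcommand{\pf}{{\noindent\it Proof.~}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}{Remark}

\title{An Elementary Construction of Finite-Energy Solutions\\
for the Compressible Two-Fluid Stokes System}
\author{Claude}
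\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of {\sc Bresch}, {\sc Mucha} and {\sc Zatorska} on global weak solutions to the compressible two-fluid Stokes system with algebraic pressure closure. It covers all adiabatic exponents larger than one and all nonnegative data of finite energy. We build approximate solutions by freezing the velocity until the pressure has changed by a prescribed amount. Their pressure is $O(1/t)$ near $t=0$, and this makes the inverse flows equicontinuous up to the initial time. Strong convergence then follows from the theorems of Arzel\`a--Ascoli and Egorov. Neither weak convergence methods nor the theory of transport by rough vector fields is needed. The solutions are in addition bounded for positive times and satisfy the energy equality.
\end{abstract}

\section{Introduction}

Averaged models of two-phase flow replace the interface between the fluids by their volume fractions, and close the equations by a relation between the two pressures \cite{IsHi}. We are concerned with the model in which both fluids have the same velocity and the same pressure, and inertia is neglected. On the torus $\T^d=\R^d/\mathbb{Z}^d$, $d=2,3$, the equations are
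\begin{subequations}\label{spec}
\begin{align}
&\pt(\alpha^\pm\vr^\pm)+\Div(\alpha^\pm\vr^\pm\vu)=0,\label{spec1}\\
&-\mu\Delta\vu-(\lambda+\mu)\Grad\Div\vu+\Grad p={\bf 0},\qquad \intO{\vu}={\bf 0},\label{spec2}\\
&\alpha^++\alpha^-=1,\qquad \alpha^\pm\ge0,\label{spec3}\\
&p=a^+(\vr^+)^{\gamma^+}=a^-(\vr^-)^{\gamma^-}.\label{spec4}
\end{align}
\end{subequations}
Here $\alpha^\pm$ are the volume fractions, $\vr^\pm\ge 0$ the densities, $\vu$ the velocity and $p$ the pressure. We prescribe the initial partial densities
\begin{equation}\label{Ic}
\alpha^+\vr^+\vert_{t=0}=R_0\ge0,\qquad \alpha^-\vr^-\vert_{t=0}=Q_0\ge0.
\end{equation}

Our aim is an elementary proof of the following result of {\sc D.~Bresch}, {\sc P.~B.~Mucha} and {\sc E.~Zatorska} \cite[Theorem 1.1]{BMZ}. Their statement also assumes that $\gamma^+\ne\gamma^-$ and that both total masses are positive, which we do not need.

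\begin{thm}\label{Thm1}
Let $\gamma^\pm>1$, $a^\pm>0$, $\mu>0$ and $\nu:=\lambda+2\mu>0$. Let $R_0\in L^{\gamma^+}(\T^d)$ and $Q_0\in L^{\gamma^-}(\T^d)$ be nonnegative. Then \eqref{spec} has a solution $(\alpha^\pm,\vr^\pm,\vu)$ in ${\cal D}'((0,\infty)\times\T^d)$ such that, for every $T>0$,
\[
\alpha^\pm\vr^\pm,\ \vr^\pm\in{\cal C}([0,T];L^{\gamma^\pm}(\T^d))\cap L^{2\gamma^\pm}((0,T)\times\T^d),\qquad
\vu\in L^2(0,T;H^1(\T^d)).
\]
This solution takes the initial values \eqref{Ic} and satisfies \eqref{spec1} in the renormalized sense.
\end{thm}

As in \cite{BMZ}, we work with the conserved quantities
\[
W=(R,Q)=(\alpha^+\vr^+,\alpha^-\vr^-)\in[0,\infty)^2 .
\]
For $W\neq0$, relations \eqref{spec3}--\eqref{spec4} say that
\begin{equation}\label{closure}
R\Big(\frac{a^+}{p}\Big)^{1/\gamma^+}+Q\Big(\frac{a^-}{p}\Big)^{1/\gamma^-}=1 .
\end{equation}
The left-hand side decreases strictly from $\infty$ to $0$ as $p$ runs over $(0,\infty)$, so \eqref{closure} defines a function $p=P(W)$. We put $P(0)=0$. The original unknowns are recovered from
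\begin{equation}\label{recover}
\vr^\pm=(p/a^\pm)^{1/\gamma^\pm},\qquad \alpha^+=R/\vr^+,\qquad \alpha^-=Q/\vr^-,
\end{equation}
with the convention $\alpha^\pm=1/2$ where $W=0$.

\begin{rmk}
Initial values $\alpha_0^\pm,\vr_0^\pm$ compatible with \eqref{spec3}, \eqref{spec4} and \eqref{Ic} are thus determined by $W_0=(R_0,Q_0)$, under the same convention in the vacuum. The unknown $Z$ of \cite{BMZ} is $\vr^+$. In terms of it, \eqref{closure} reads $(a^-/a^+)^{1/\gamma^-}Q=(1-R/Z)Z^{\gamma^+/\gamma^-}$ with $R\le Z$.
\end{rmk}

Writing $\{f\}=\intO{f}$, we look for a solution of
\begin{subequations}\label{S}
\begin{align}
&\pt R+\Div(R\vu)=0,\qquad \pt Q+\Div(Q\vu)=0,\label{S1}\\
&\nu\Div\vu=p-\{p\},\qquad p=P(W),\label{S2}\\
&{\rm rot}\,\vu=0,\qquad \{\vu\}={\bf 0}.\label{S3}
\end{align}
\end{subequations}
The energy density of this system is
\begin{equation}\label{defH}
H(W)=\int_1^\infty P(W/v)\,{\rm d}v .
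\end{equation}
Theorem \ref{Thm1} will be deduced from the next statement, which also contains \cite[Theorem 1.2]{BMZ}.

\begin{thm}\label{Thm2}
Under the assumptions of Theorem \ref{Thm1}, system \eqref{S} has a solution in ${\cal D}'((0,\infty)\times\T^d)$ with $R,Q\ge0$ and $W(0)=W_0$ such that, for every $T>0$,
\begin{equation}\label{class}
R^{\gamma^+},\,Q^{\gamma^-},\,p\in{\cal C}([0,T];L^1(\T^d))\cap L^2((0,T)\times\T^d),\qquad \vu\in L^2(0,T;H^1(\T^d)).
\end{equation}
It has the following further properties.
\begin{itemize}
\item[(i)] There is a constant $M$ such that $\|p(t)\|_{L^\infty}\le M+\nu/t$ for all $t>0$.
\item[(ii)] For every $b\in C^1([0,\infty)^2)$ we have, in ${\cal D}'((0,\infty)\times\T^d)$,
\begin{equation}\label{ren}
\pt b(W)+\Div(b(W)\vu)+\big(W\cdot\nabla b(W)-b(W)\big)\Div\vu=0 .
\end{equation}
\item[(iii)] For all $t\ge0$,
\[
\intO{H(W(t))}+\nu\int_0^t\!\!\intO{|\Div\vu|^2}\ds=\intO{H(W_0)} .
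\]
\end{itemize}
\end{thm}

The difficulty is to obtain strong convergence of two unbounded densities which are coupled through an implicit pressure law. In \cite{BMZ} the pressure is truncated and the Lagrangian form of the system is solved by a contraction argument. The Eulerian velocity is then recovered by a second regularization, the Leray--Schauder theorem and the stability theorem of {\sc G.~Crippa} and {\sc C.~De~Lellis} \cite{CrDe}. Finally, the truncation is removed by means of the DiPerna--Lions theory \cite{DL} and the weighted compactness method of {\sc D.~Bresch} and {\sc P.-E.~Jabin} \cite{BJ}.

From \cite{BMZ} we keep the formulation \eqref{S}, its energy, and the observation that it reduces to ordinary differential equations along trajectories. The tools just listed are replaced by two arguments.

The first is that the \emph{inverse} flow is compact. A bound $p\le C/t$ gives a velocity whose log-Lipschitz norm is $O(1/t)$. This is not integrable at $t=0$, and it controls the flow only on $[\tau,T]$ with $\tau>0$. However, particles move by at most $C\tau^{1/d}$ during $[0,\tau]$. When trajectories are followed backwards, this interval comes last, so the error made on it is never amplified.

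The second is a construction in which the velocity is frozen until the pressure has changed by $\ep$. Each step is a linear problem with smooth coefficients, and the continuity equations hold exactly. The estimate on the inverse flow shows that the steps do not accumulate, and the same estimate permits the single limit passage $\ep\to0$.

We now place these arguments among earlier results.

\medskip
\noindent{\bf Mono-fluid systems.} The semi-stationary Stokes system for one fluid is studied by {\sc P.-L.~Lions} in \cite[Chapter 8]{Lions}, and its anisotropic version by {\sc D.~Bresch} and {\sc C.~Burtea} in \cite{BrBu}. In the isotropic case it is classical to bound the density by treating the continuity equation as a damped equation along trajectories. After \cite{BMZ}, the work closest to ours is that of {\sc M.~Szlenk} \cite{Sz}, who proves existence and uniqueness for one fluid with general pressure and bounded initial density. She bounds the mean pressure by the energy and then the density along trajectories, as we do. Her return to Eulerian coordinates follows \cite{BMZ} and relies on \cite{CrDe}.

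\medskip
\noindent{\bf Systems with two continuity equations.} For two-fluid Navier--Stokes equations, {\sc A.~Vasseur}, {\sc H.~Wen} and {\sc C.~Yu} \cite{VWY} introduced a reduction of variables which makes the Lions--Feireisl method applicable. The algebraic closure was treated in this way by {\sc A.~Novotn\'y} and {\sc M.~Pokorn\'y} \cite{NP} when one initial density dominates the other, and by {\sc H.~Wen} \cite{Wen} without this condition for $\gamma^\pm\ge9/5$. See \cite{LiShou} for an approach based on \cite{BJ}. These proofs pass through several levels of approximation and use renormalization for Sobolev vector fields. They can handle inertia, which ours cannot, since we use that $p-\nu\Div\vu$ is constant in space.

\medskip
\noindent{\bf Transport by a nonlocal velocity.} Bounds of order $1/t$ are well known for the mean-field model of superconducting vortices \cite{LinZhang,SeVa}. The control of a flow through a log-Lipschitz estimate goes back to the work of {\sc W.~Wolibner} \cite{Wo} and {\sc V.~Yudovich} \cite{Yu} on the Euler equations. Schemes with a frozen velocity are used for regular nonlocal velocities in, for example, \cite{PiRo}. Euler polygons with variable steps, together with an argument excluding their accumulation, are a standard device for differential equations in Banach spaces \cite{Ma}. Everything we need from these sources is proved below.

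\medskip
Dividing $\mu$, $\lambda$, $a^\pm$ and $p$ by $\nu$ leaves $(\alpha^\pm,\vr^\pm,\vu)$ unchanged. We therefore take $\nu=1$ from now on, and we write $\Gamma=\max\{\gamma^+,\gamma^-\}$. All constants may depend on $d$, $a^\pm$ and $\gamma^\pm$.

\medskip
The proof has two parts.

\smallskip
\noindent{\bf Part I.} In Section \ref{Sect2} we define approximate solutions and estimate them. In Section \ref{Sect3} we show that a sequence of them has a strongly convergent subsequence.

\smallskip
\noindent{\bf Part II.} In Section \ref{Sect4} we construct approximate solutions. In Section \ref{Sect5} we deduce Theorems \ref{Thm2} and \ref{Thm1}.

\section{Preliminary observations}\label{Sect2}

We start with the properties of the pressure law.

\begin{lemma}\label{LemP}
On $[0,\infty)^2$ the function $P$ is locally Lipschitz and $H$ is continuous. Both lie between two positive multiples of $R^{\gamma^+}+Q^{\gamma^-}$. Away from the origin $P$ is smooth, and
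\begin{equation}\label{kappa}
W\cdot\nabla P(W)=\kappa(W)P(W)\qquad\text{with}\quad 1\le\kappa\le\Gamma .
\end{equation}
Moreover, for $J>0$,
\begin{equation}\label{HP}
\frac{\partial}{\partial J}\big(JH(W/J)\big)=-P(W/J).
\end{equation}
\end{lemma}

\pf The two terms on the left of \eqref{closure} are $\alpha^+$ and $\alpha^-$. Both are at most $1$, and one of them is at least $1/2$. Hence
\[
\max\{a^+R^{\gamma^+},a^-Q^{\gamma^-}\}\le P(W)\le 2^\Gamma\max\{a^+R^{\gamma^+},a^-Q^{\gamma^-}\}.
\]
By the implicit function theorem, $P$ is smooth for $W\ne0$, with
\[
\nabla P=\kappa\Big(\frac{P}{\vr^+},\frac{P}{\vr^-}\Big),\qquad \frac1\kappa=\frac{\alpha^+}{\gamma^+}+\frac{\alpha^-}{\gamma^-}.
\]
This gives \eqref{kappa}. It also gives the Lipschitz property, since $P/\vr^\pm$ is a constant multiple of $P^{1-1/\gamma^\pm}$. As $v^{-\gamma^\pm}$ is integrable on $(1,\infty)$, the bounds and the continuity pass from $P$ to $H$. Finally, $JH(W/J)=\int_J^\infty P(W/v)\,{\rm d}v$, which gives \eqref{HP}. $\Box$

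\begin{rmk}
Let $V(s)$ be the left-hand side of \eqref{closure} with $s$ in place of $p$. Then $P(W/v)>s$ if and only if $v<V(s)$. By Fubini's theorem,
\[
H(W)=\int_0^{p}(V(s)-1)\ds=p\Big(\frac{\alpha^+}{\gamma^+-1}+\frac{\alpha^-}{\gamma^--1}\Big),
\]
so $H$ is the energy density used in \cite{BMZ}.
\end{rmk}

Next we recall how the velocity is obtained from the pressure. We write $|x-x'|$ for the distance on $\T^d$, which is less than $1$. Let $G$ be the Green function of the torus, $\Delta G=\delta_0-1$, and let $K=\Grad G$. Then $K*f$ is the gradient field with divergence $f-\{f\}$, and Fourier series give
\begin{equation}\label{H1}
\|K*f\|_{H^1}\le C\|f-\{f\}\|_{L^2}.
\end{equation}
The function $G$ is smooth away from $0$, and near $0$ it differs from the Newtonian potential by a smooth function. Hence $|K(z)|\le C|z|^{1-d}$ and $|\Grad K(z)|\le C|z|^{-d}$. Two classical estimates follow:
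\begin{align}
\|K*f\|_{L^\infty}&\le C\big(r\|f\|_{L^\infty}+r^{1-d}\|f\|_{L^1}\big), && r>0,\label{Ksup}\\
|K*f(x)-K*f(x')|&\le C\|f\|_{L^\infty}\,\delta\log(e/\delta), && \delta=|x-x'|.\label{Klog}
\end{align}
For \eqref{Ksup}, split the convolution at $|z|=r$. For \eqref{Klog}, the integrals of $|K(x-z)|$ and $|K(x'-z)|$ over $\{|x-z|<2\delta\}$ are $O(\delta)$, and outside this set $|K(x-z)-K(x'-z)|\le C\delta|x-z|^{-d}$.

\begin{df}
Let $0<\ep\le1$ and $0<T_*\le1/\ep$. An $\ep$-solution on $[0,T_*)$ is a pair $(W,\Pi)$ with the following properties.
\begin{itemize}
\item[(a)] On each $[0,T]\subset[0,T_*)$, $\Pi$ is a step function of time whose values are smooth nonnegative functions on $\T^d$.
\item[(b)] $W$ is the continuous, piecewise smooth solution of \eqref{S1} with velocity $\vu=K*\Pi$ and with smooth, strictly positive initial data.
\item[(c)] The pressure $p=P(W)$ satisfies $|\Pi-p|\le\ep$.
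\end{itemize}
\end{df}

The velocity of an $\ep$-solution has a classical flow $X(t,y)$, given by $\pt X=\vu(t,X)$ and $X(0,y)=y$. Let $Y(t,\cdot)$ be the inverse of the diffeomorphism $X(t,\cdot)$, and let $J=\det\Grad_yX$. We write $\widehat f(t,y)=f(t,X(t,y))$. Since $\Div\vu=\Pi-\{\Pi\}$, we have
\begin{equation}\label{Lag}
\pt J=\sigma J,\qquad \sigma:=\widehat\Pi-\{\Pi\},\qquad \hW=\frac{W(0,\cdot)}{J},\qquad \pt\hp=-\kappa\,\hp\,\sigma .
\end{equation}
The last identity comes from \eqref{kappa}. Identities involving time derivatives are understood away from the jumps of $\Pi$.

\begin{lemma}\label{LemEst}
For every $E>0$ there is $M\ge1$ such that each $\ep$-solution with $\{H(W(0))\}\le E$ satisfies, for $0<t<T_*$,
\begin{gather}
\frac{d}{dt}\intO{H(W)}=-\intO{p\Div\vu},\qquad \{\Pi\}\le M-1,\label{ener}\\
p\le M+1/t,\label{sup}\\
J\ge e^{-Mt},\qquad J(1+\hp)\le e^{\Gamma Mt}\big(1+p(0,\cdot)\big).\label{dom}
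\end{gather}
\end{lemma}

\pf We have $\intO{H(W)}=\int_{\T^d}JH(W(0,y)/J)\dy$. By \eqref{HP} and \eqref{Lag}, the derivative of this quantity is
\[
-\int_{\T^d}\hp\,\sigma J\dy=-\intO{p\Div\vu}=\intO{\big((\Pi-p)\Div\vu-|\Div\vu|^2\big)}\le\frac{\ep^2}{4}.
\]
Since $t<1/\ep$, the energy stays below $E+1$. By Lemma \ref{LemP} and (c), we get $\{\Pi\}\le\{p\}+1\le M-1$ for some $M=M(E)$. This proves \eqref{ener} and shows that
\begin{equation}\label{sigma}
\hp-M\le\sigma\le\hp+1 .
\end{equation}

Fix $y$. Whenever $\hp>M$, \eqref{Lag} and \eqref{sigma} give $\pt\hp\le-(\hp-M)^2$. So if $\hp(t,y)>M$, then $\hp(\cdot,y)>M$ on all of $[0,t]$, and the positive function $1/(\hp-M)$ has derivative at least $1$ there. Its value at time $t$ is then at least $t$, which proves \eqref{sup}.

Finally, $-M\le\sigma\le1+\hp$ gives $\pt J\ge-MJ$ and
\[
\pt\big(J(1+\hp)\big)=J\sigma-(\kappa-1)J\hp\,\sigma\le J(1+\hp)+(\Gamma-1)MJ\hp\le\Gamma M\,J(1+\hp).
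\]
Integrating these two inequalities, we obtain \eqref{dom}. $\Box$

\section{Sequential stability of approximate solutions}\label{Sect3}

This section is devoted to the following compactness result.

\begin{prop}\label{PropComp}
Let $(W_n,\Pi_n)$ be $\frac1n$-solutions on $[0,n)$ whose initial data $W_{0,n}$ converge to $W_0$ in $L^{\gamma^+}(\T^d)\times L^{\gamma^-}(\T^d)$. Then there are a subsequence and a function $W$ with values in $[0,\infty)^2$ and $W(0)=W_0$ such that
\begin{equation}\label{conv}
b(W_n)\to b(W)\quad\text{in }{\cal C}([0,T];L^1(\T^d))
\end{equation}
for every $T>0$ and every continuous $b:[0,\infty)^2\to\R$ with $|b|\le C(1+P)$.
\end{prop}

Since $W_n(t,x)=\hW_n(t,Y_n(t,x))$, we treat $Y_n$ and $\hW_n$ separately and then compose.

\subsection{Equicontinuity of the inverse flow}

\begin{lemma}\label{LemY}
Consider an $\ep$-solution as in Lemma \ref{LemEst}, and let $0<\tau<T\le T_*$. There are $C=C(M,T)$ and $\theta=\theta(M,T,\tau)\in(0,1)$ such that
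\[
|Y(t,x)-Y(t',x')|\le C\tau^{1/d}+e\big(|x-x'|+C|t-t'|^{1/d}\big)^\theta
\]
for all $t,t'\in[0,T)$ and $x,x'\in\T^d$. In particular, $Y$ has a modulus of continuity on $[0,T)\times\T^d$ which depends only on $M$ and $T$.
\end{lemma}

\pf By Lemma \ref{LemEst} and (c), $\|\Pi(s)\|_{L^1}\le M$ and $\|\Pi(s)\|_{L^\infty}\le C/s$ for $0<s<T$. Taking $r=s^{1/d}$ in \eqref{Ksup}, we find $\|\vu(s)\|_{L^\infty}\le Cs^{1/d-1}$. Therefore
\begin{equation}\label{move}
|X(t,y)-X(t',y)|\le C|t-t'|^{1/d}.
\end{equation}
Let $\delta(s)\in(0,1)$ be the distance at time $s$ between two distinct trajectories. It is a locally Lipschitz function, and \eqref{Klog} gives
\[
\Big|\frac{d}{ds}\log\log\frac{e}{\delta(s)}\Big|\le\frac Cs\qquad\text{for a.e. }s\in(0,T).
\]
Put $\theta=(\tau/T)^C$. If $t\ge\tau$, integration over $[\tau,t]$ yields $\log(e/\delta(\tau))\ge\theta\log(e/\delta(t))$, so that $\delta(\tau)\le e\,\delta(t)^\theta$. Using \eqref{move} on $[0,\tau]$, we get
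\[
\delta(0)\le C\tau^{1/d}+e\,\delta(t)^\theta .
\]
If $t<\tau$, the same inequality follows directly from \eqref{move}.

Apply it to the trajectories through $(t,x)$ and $(t',x')$; if they coincide there is nothing to prove. Then $\delta(0)=|Y(t,x)-Y(t',x')|$, and $\delta(t)\le|x-x'|+C|t-t'|^{1/d}$ by \eqref{move}. This is the stated estimate. For the last assertion, choose first $\tau$ small and then $|x-x'|+|t-t'|$ small. $\Box$

\subsection{Convergence along trajectories}

We now prove Proposition \ref{PropComp}. The initial energies are bounded, so $M$ does not depend on $n$. After extraction, $W_{0,n}\to W_0$ a.e.\ and the sequence $W_{0,n}$ is dominated in $L^{\gamma^+}\times L^{\gamma^-}$. Thus $\sup_nP(W_{0,n})$ is integrable. The functions
\[
m_n(t)=\int_0^t\{\Pi_n(s)\}\ds
\]
are $M$-Lipschitz. By Lemma \ref{LemY}, the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that $m_n$ and $Y_n$ converge uniformly on $[0,T]$ and $[0,T]\times\T^d$, respectively, for every $T$.

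Fix $T$, and consider indices $n,l>T$. Fix also $y$ such that $W_{0,n}(y)\to W_0(y)$, and put $L_n(t)=\log J_n(t,y)$. Then $L_n\ge-MT$ on $[0,T]$ by \eqref{dom}. From \eqref{Lag} and (c) we have
\[
\Big|L_n(t)+m_n(t)-\int_0^tP\big(W_{0,n}(y)e^{-L_n(s)}\big)\ds\Big|\le\frac Tn .
\]
By Lemma \ref{LemP}, the function $(\xi,L)\mapsto P(\xi e^{-L})$ is Lipschitz for $\xi$ in a bounded set and $L\ge-MT$. Hence
\[
|L_n(t)-L_l(t)|\le C(y,T)\int_0^t|L_n-L_l|\ds+o(1)\qquad\text{as }n,l\to\infty,
\]
where $o(1)$ is uniform in $t\in[0,T]$. By Gronwall's lemma, $L_n$ converges uniformly. Consequently, there is a function $\hW$ such that
\begin{equation}\label{convLag}
\sup_{t\in[0,T]}|\hW_n(t,y)-\hW(t,y)|\to0\qquad\text{for a.e. }y\in\T^d .
\end{equation}

\subsection{Return to Eulerian coordinates}

By \eqref{dom}, the integrable function $g=e^{(\Gamma+1)MT}\sup_n(1+P(W_{0,n}))$ satisfies
\begin{equation}\label{g}
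1+\hp_n(t,\cdot)\le g,\qquad J_n(t,\cdot)\big(1+\hp_n(t,\cdot)\big)\le g\qquad\text{for }t\in[0,T].
\end{equation}
Let $\eta>0$. By \eqref{convLag} and Egorov's theorem, there is a compact set $F\subset\T^d$ with $\int_{\T^d\setminus F}g\dy\le\eta$ such that $\hW_n\to\hW$ uniformly on $[0,T]\times F$. The functions $\hW_n$ are continuous. So on this compact set $b(\hW_n)$ converges uniformly to the uniformly continuous function $b(\hW)$. Define
\[
B=B_{n,l}(t)=\{x\in\T^d:\ Y_n(t,x)\notin F\ \text{ or }\ Y_l(t,x)\notin F\}.
\]
Since the sequence $Y_n$ is uniformly Cauchy,
\begin{equation}\label{good}
b(W_n(t,x))-b(W_l(t,x))=b\big(\hW_n(t,Y_n(t,x))\big)-b\big(\hW_l(t,Y_l(t,x))\big)\to0
\end{equation}
as $n,l\to\infty$, uniformly in $t\in[0,T]$ and $x\notin B_{n,l}(t)$.

It remains to estimate the contribution of $B$. Changing variables and using \eqref{g}, we find
\[
|B|\le\int_{\T^d\setminus F}(J_n+J_l)\dy\le2\eta .
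\]
Split $B$ according to whether $1+p_n\le\eta^{-1/2}$ or not. The same change of variables gives
\[
\int_B(1+p_n)\dx\le\frac{|B|}{\sqrt\eta}+\int_{\{1+\hp_n>\eta^{-1/2}\}}J_n(1+\hp_n)\dy
\le2\sqrt\eta+\int_{\{g>\eta^{-1/2}\}}g\dy ,
\]
and the same bound holds for $p_l$. The right-hand side does not depend on $n$, $l$ or $t$, and it tends to $0$ with $\eta$. Together with \eqref{good} and $|b|\le C(1+P)$, this shows that $b(W_n)$ is a Cauchy sequence in ${\cal C}([0,T];L^1(\T^d))$.

The choices $b=R$ and $b=Q$ define the limit $W$, and $W(0)=W_0$. For each $t$ a subsequence of $W_n(t)$ converges a.e.\ to $W(t)$, so for general $b$ the limit is $b(W)$. Proposition \ref{PropComp} is proved. $\Box$

\section{Existence of approximate solutions}\label{Sect4}

\begin{prop}\label{PropEx}
For every $\ep\in(0,1]$ and all smooth, strictly positive initial data, there is an $\ep$-solution on $[0,1/\ep)$.
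\end{prop}

\pf {\it Step 1. The scheme.} Put $t_0=0$. Suppose that $t_k<1/\ep$ and that $W(t_k)$ is smooth and strictly positive. Then $p(t_k)=P(W(t_k))$ is smooth. For $t\ge t_k$, solve the linear equations \eqref{S1} by characteristics, with the smooth, time-independent velocity $K*p(t_k)$. The solution $W$ is smooth and strictly positive. Let $t_{k+1}$ be the first time in $(t_k,1/\ep]$ at which $p=P(W)$ satisfies
\begin{equation}\label{stop}
\|p(t_{k+1})-p(t_k)\|_{L^\infty}=\ep ,
\end{equation}
and let $t_{k+1}=1/\ep$ if there is no such time. Keep $W$ on $[t_k,t_{k+1}]$, and set $\Pi=p(t_k)$ on $[t_k,t_{k+1})$. If $t_{k+1}=1/\ep$ we stop, and otherwise we repeat the step.

This produces an $\ep$-solution on $[0,T_*)$, where $T_*=\sup_kt_k$. We only have to show that the procedure stops.

\smallskip
\noindent{\it Step 2. The number of steps is finite.} Suppose that it is infinite. Then $t_k\uparrow T_*\le1/\ep$, and \eqref{stop} holds for every $k$.

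By Lemma \ref{LemY} with $T=T_*$, the maps $Y(t_k,\cdot)$ converge uniformly. By \eqref{sup} and \eqref{sigma}, $\pt\log J=\sigma$ is bounded on $[t_1,T_*)\times\T^d$, so the functions $\log J(t_k,\cdot)$ converge uniformly as well. Hence $\hp(t_k,\cdot)=P(W(0,\cdot)/J(t_k,\cdot))$ converges uniformly to a continuous function. It follows that
\[
p(t_k,\cdot)=\hp(t_k,Y(t_k,\cdot))
\]
converges uniformly as $k\to\infty$. This contradicts \eqref{stop}. $\Box$

\section{Existence of solutions to systems \eqref{S} and \eqref{spec}}\label{Sect5}

\subsection{Proof of Theorem \ref{Thm2}}

Mollifying $R_0$ and $Q_0$ and adding $1/n$, we obtain smooth, strictly positive data $W_{0,n}$ which converge to $W_0$ in $L^{\gamma^+}\times L^{\gamma^-}$. Let $(W_n,\Pi_n)$ be the $\frac1n$-solutions given by Proposition \ref{PropEx}, and let $W$ be the limit given by Proposition \ref{PropComp}. Put
\[
p=P(W),\qquad \vu=K*p .
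\]
Then \eqref{S2} and \eqref{S3} hold, and $W(0)=W_0$. By \eqref{conv} and Lemma \ref{LemP}, the functions $R^{\gamma^+}$, $Q^{\gamma^-}$, $p$ and $H(W)$ belong to ${\cal C}([0,T];L^1(\T^d))$ for every $T$. The bound \eqref{sup} passes to the limit and gives (i).

Let $0<\tau<T$. By \eqref{sup} and Lemma \ref{LemP}, the functions $W_n$ and $W$ are uniformly bounded on $[\tau,T]\times\T^d$. On this set we may therefore cut off any continuous $b$ and apply \eqref{conv}, which gives
\[
b(W_n)\to b(W)\quad\text{in }{\cal C}([\tau,T];L^2(\T^d)).
\]
In particular $\Pi_n\to p$ in $L^\infty(\tau,T;L^2(\T^d))$, and \eqref{H1} yields
\[
\vu_n\to\vu\quad\text{in }L^\infty(\tau,T;H^1(\T^d)).
\]
Each pair $(W_n,\vu_n)$ satisfies \eqref{ren}, by the chain rule and the continuity of $W_n$ in time. The two strong convergences allow us to pass to the limit in every term. This proves (ii), and the choices $b=R$ and $b=Q$ give \eqref{S1}.

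In the same way, the identity in \eqref{ener}, integrated over $[\tau,t]$, becomes
\[
\intO{H(W(\tau))}-\intO{H(W(t))}=\int_\tau^t\!\!\intO{p\Div\vu}\ds=\int_\tau^t\!\!\intO{|\Div\vu|^2}\ds .
\]
Since $H(W)\in{\cal C}([0,T];L^1(\T^d))$, we may let $\tau\to0$ and obtain (iii).

Thus $\Div\vu\in L^2((0,T)\times\T^d)$, and $\vu\in L^2(0,T;H^1(\T^d))$ by \eqref{H1}. Moreover $p=\Div\vu+\{p\}$ belongs to $L^2((0,T)\times\T^d)$. By Lemma \ref{LemP}, so do $R^{\gamma^+}$ and $Q^{\gamma^-}$. This completes the proof of \eqref{class}. $\Box$

\subsection{Proof of Theorem \ref{Thm1}}

Define $\alpha^\pm$ and $\vr^\pm$ by \eqref{recover}. Then \eqref{spec3} and \eqref{spec4} hold, and $\alpha^+\vr^+=R$, $\alpha^-\vr^-=Q$. The initial conditions \eqref{Ic} and the equations \eqref{spec1} follow from Theorem \ref{Thm2}. The renormalized form of \eqref{spec1} is \eqref{ren} with $b$ depending on one variable only. Since $\vu$ is a gradient, $\Delta\vu=\Grad\Div\vu$, and therefore
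\[
-\mu\Delta\vu-(\lambda+\mu)\Grad\Div\vu+\Grad p=\Grad(p-\nu\Div\vu)={\bf 0}.
\]
This proves \eqref{spec2}. The integrability of $\alpha^\pm\vr^\pm$ and $\vr^\pm$ is a restatement of \eqref{class}. Their continuity in time with values in $L^{\gamma^\pm}(\T^d)$ follows from \eqref{class} and the inequality $|s_1-s_2|^\gamma\le|s_1^\gamma-s_2^\gamma|$, valid for $s_1,s_2\ge0$ and $\gamma\ge1$. $\Box$

\begin{thebibliography}{99}

\bibitem{BrBu} D. Bresch, C. Burtea. Global existence of weak solutions for the anisotropic compressible Stokes system. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 1271--1297.

\bibitem{BJ} D. Bresch, P.-E. Jabin. Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor. {\it Ann. of Math.} 188 (2018), 577--684.

\bibitem{BMZ} D. Bresch, P. B. Mucha, E. Zatorska. Finite-energy solutions for compressible two-fluid Stokes system. {\it Arch. Ration. Mech. Anal.} 232 (2019), 987--1029; arXiv:1709.03922.

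\bibitem{CrDe} G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. {\it J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{DL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} 98 (1989), 511--547.

\bibitem{IsHi} M. Ishii, T. Hibiki. {\it Thermo-Fluid Dynamics of Two-Phase Flow.} Springer, 2006.

\bibitem{LiShou} H.-L. Li, L.-Y. Shou. Global existence of weak solutions to the drift-flux system for general pressure laws. arXiv:2107.07906.

\bibitem{LinZhang} F. Lin, P. Zhang. On the hydrodynamic limit of Ginzburg--Landau vortices. {\it Discrete Contin. Dyn. Syst.} 6 (2000), 121--142.

\bibitem{Lions} P.-L. Lions. {\it Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models.} Oxford University Press, 1998.

\bibitem{Ma} R. H. Martin, Jr. Differential equations on closed subsets of a Banach space. {\it Trans. Amer. Math. Soc.} 179 (1973), 399--414.

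\bibitem{NP} A. Novotn\'y, M. Pokorn\'y. Weak solutions for some compressible multicomponent fluid models. {\it Arch. Ration. Mech. Anal.} 235 (2020), 355--403.

\bibitem{PiRo} B. Piccoli, F. Rossi. Transport equation with nonlocal velocity in Wasserstein spaces: convergence of numerical schemes. arXiv:1106.2555.

\bibitem{SeVa} S. Serfaty, J. L. V\'azquez. A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators. {\it Calc. Var. Partial Differential Equations} 49 (2014), 1091--1120.

\bibitem{Sz} M. Szlenk. Weak solutions for the Stokes system for compressible fluids with general pressure. arXiv:2103.08726.

\bibitem{VWY} A. Vasseur, H. Wen, C. Yu. Global weak solution to the viscous two-fluid model with finite energy. {\it J. Math. Pures Appl.} 125 (2019), 247--282.

\bibitem{Wen} H. Wen. On global solutions to a viscous compressible two-fluid model with unconstrained transition to single-phase flow in three dimensions. arXiv:1902.05190.

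\bibitem{Wo} W. Wolibner. Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long. {\it Math. Z.} 37 (1933), 698--726.

\bibitem{Yu} V. I. Yudovich. Non-stationary flows of an ideal incompressible fluid. {\it Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
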